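\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sw}{\mathsf{w}}

\title{Final states of a collapsing universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic equation of state of a flat contracting universe filled with any number of canonical scalars, for a multi-exponential potential whose terms have arbitrary signs. We assume a non-degeneracy condition that holds for all sign-definite potentials and, for any couplings, for almost all coefficients. We prove that the e-fold average of $w$ converges on every solution. Unless the limit is $1$, the parameter $w$ itself converges, to one of finitely many values fixed by the faces of the convex hull of the couplings. We compute the largest ekpyrotic value and show that an open set of solutions attains it. This gives a necessary and sufficient condition for asymptotic ekpyrosis. For negative-definite potentials, we find the exact list of limits and show which ones are generic. These results replace the bounds of Shiu, Tonioni and Tran by sharp statements, and supply the upper bound that was missing for potentials with terms of both signs.
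\end{abstract}

\section{Introduction}

Physical systems often become simpler as they become singular. Newtonian point masses that all collide at the same instant approach a special family of configurations, whatever their earlier history, and the size of the system shrinks as a fixed power of the time left \cite{Sundman,Wintner}. It is natural to ask whether a universe falling into a big crunch is equally rigid.

The question matters for the ekpyrotic scenario \cite{Khoury}, in which a contracting phase with equation of state $w>1$ suppresses curvature and anisotropy \cite{Erickson}. For one scalar with one exponential potential, the homogeneous dynamics is well understood \cite{Heard,Alho}, and the ekpyrotic solution has recently been proved nonlinearly stable without symmetry assumptions \cite{Beyer}. Compactifications, however, produce many fields and many exponentials, of both signs. The scaling solutions of such theories and their linear stability are studied in refs. \cite{Collinucci,Hartong,Koyama,VanRiet}, while refs. \cite{STT1,STT2,Marconnet} describe expanding universes in terms of the convex hull of the couplings. A linear analysis cannot tell whether a given collapsing solution approaches a scaling solution at all.

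The closest earlier work is that of Shiu, Tonioni and Tran \cite{STT}, who bound $w$ near the crunch without solving the field equations. For negative-definite potentials, they obtain an upper bound from a box enclosing the couplings. They also obtain a lower bound from the distance of the convex hull to the origin, for solutions that do not end in kination. For potentials with terms of both signs they obtain only a lower bound, which requires an ordering of the couplings and $V<0$ at all times. They leave open whether the bounds are attained in general, whether $w$ has a limit, and whether there is any upper bound for mixed signs.

In this note we answer these questions. For generic potentials with arbitrary signs, and with no assumption on the sign of $V$ along the solution, we show that the averaged equation of state always converges. If its limit differs from $1$, the solution is asymptotically a scaling solution attached to a face of the convex hull. We also identify the optimal upper bound.

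We use the autonomous system of ref. \cite{STT}, but not its componentwise estimates. The main tool is a virial identity whose source stays bounded even when the terms of the potential have opposite signs. Its use is inspired by the theory of total collisions \cite{Sundman,Wintner}. The times at which we evaluate it are selected in the spirit of Pliss's lemma \cite{Pliss}, and our genericity condition is a real version of Kouchnirenko's condition on Newton polytopes \cite{Kouchnirenko}.

We state the results in sec. \ref{sec:results} and apply them to ekpyrotic models and string compactifications in sec. \ref{sec:pheno}. Sec. \ref{sec:concl} contains our conclusions. The general proofs are in app. \ref{app:general}, and those specific to negative-definite potentials are in app. \ref{app:definite}.

\section{Universal big-crunch asymptotics} \label{sec:results}

We consider $n$ canonical scalars $\phi=(\phi^1,\dots,\phi^n)$ in a spatially flat FLRW-spacetime of dimension $d>2$. With $H=\dot a/a$ and $\rho=|\dot\phi|^2/2+V$, the field equations are
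\begin{equation} \label{eom}
\ddot\phi+(d-1)H\dot\phi+\nabla V=0,\qquad H^2=\frac{2\kappa_d^2\,\rho}{(d-1)(d-2)},\qquad \dot H=-\frac{\kappa_d^2|\dot\phi|^2}{d-2}.
\end{equation}
Unless otherwise stated, the potential is
\begin{equation} \label{V}
V=\sum_{i=1}^m\Lambda_i\,\e^{-\kappa_d\gamma_i\cdot\phi},
\end{equation}
with $\Lambda_i\neq0$ and distinct couplings $\gamma_i\in\mathbb R^n$. A solution is \emph{contracting} if $H<0$ at an initial time, when $a=a_0$. Every such solution extends to $a\to0$ (see theorem \ref{thm:universal}), and all limits below refer to $a\to0$.

Besides $w=(|\dot\phi|^2/2-V)/\rho$, we use its e-fold average
\begin{equation}
\bar w=\frac{1}{\ln(a_0/a)}\int_a^{a_0}w\,\frac{\de a'}{a'},\qquad\text{for which}\qquad \frac{\rho}{\rho_0}=\Bigl(\frac{a_0}{a}\Bigr)^{(d-1)(1+\bar w)}.
\end{equation}
We call a solution \emph{ekpyrotic} if $\limsup\bar w>1$. This only asks that $\rho$ outgrow the energy density of anisotropies by some power of $a$, along some sequence of times. We also set
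\begin{equation}
\Gamma_d=2\sqrt{\frac{d-1}{d-2}},\qquad \sw(\gamma)=-1+\frac12\,\frac{d-2}{d-1}\,|\gamma|^2,
\end{equation}
so that $\sw(\gamma)>1$ exactly when $|\gamma|>\Gamma_d$.

For $\theta\in\mathbb R^n$, the \emph{face} $F(\theta)$ is the set of indices $i$ that maximize $\gamma_i\cdot\theta$. It labels the terms that dominate as $\phi$ goes to infinity along $-\theta$. We write $V_F$ for the sum of the terms in a face $F$.

We call a vector $\gamma_*$ a \emph{foot} if
\begin{equation} \label{foot}
\gamma_*=\sum_{i\in F(\gamma_*)}\alpha_i\gamma_i,\qquad \sum_{i\in F(\gamma_*)}\alpha_i=1,
\end{equation}
for some real $\alpha_i$. It is an \emph{interior foot} if all the $\alpha_i$ can be taken strictly positive. Eq. (\ref{foot}) implies $\gamma_*\cdot(\gamma_i-\gamma_*)=0$ for $i\in F(\gamma_*)$. Thus $\gamma_*$ is the foot of the perpendicular from the origin to the affine span of that face. Each face gives at most one foot, so there are finitely many.

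\subsection{Negative-definite potentials} \label{ssec:definite}

Let all $\Lambda_i<0$. Then $w$ has a limit $w_\infty\geq1$ on every contracting solution. The limits larger than $1$ that occur are exactly
\begin{equation} \label{spectrum}
w_\infty=\sw(\gamma_*),\qquad \gamma_*\ \text{an interior foot with}\ |\gamma_*|>\Gamma_d .
\end{equation}
For almost all initial data, either $w_\infty=1$ or a single term dominates, so that $\gamma_*$ is a vertex of the convex hull. The proofs are in app. \ref{app:definite}; see lemma \ref{lem:lyap} and theorem \ref{thm:spectrum}.

The interval allowed by ref. \cite{STT} is therefore reduced to a finite set, every element of which is realized. Its largest element comes from the longest coupling vector, which ref. \cite{STT} identifies as the optimal bound for special configurations. The statement about almost all data extends the local analysis of diagonal couplings in ref. \cite{Koyama} to global dynamics and arbitrary couplings.

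Whether kination can be avoided depends on
\begin{equation}
\varrho=\min_{|\theta|=1}\,\max_i\,\gamma_i\cdot\theta .
\end{equation}
If $\varrho>\Gamma_d$, the convex hull contains the closed ball of radius $\Gamma_d$ in its interior. Then every contracting solution is ekpyrotic, with $w_\infty\geq\sw(\varrho)$. If $\varrho<\Gamma_d$, an open set of solutions has $w_\infty=1$, however long the couplings are. See theorem \ref{thm:kination}.

\subsection{Potentials with arbitrary signs} \label{ssec:general}

We call $V$ \emph{non-degenerate} if, for every $\theta$ with $\max_i\gamma_i\cdot\theta>0$, the equations
\begin{equation} \label{nondeg}
V_{F(\theta)}=0,\qquad \nabla V_{F(\theta)}=0
\end{equation}
have no common solution. In words, the dominant part of the potential in a growing direction has no Minkowski critical point. This is automatic if, on each such face, the terms have one sign or the couplings are affinely independent. For arbitrary couplings, it holds for almost all $(\Lambda_1,\dots,\Lambda_m)$; see remark \ref{rem:generic}.

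Our main result is the following. If $V$ is non-degenerate, then on every contracting solution $w$ is bounded and the limit
\begin{equation}
w_\infty=\lim\bar w
\end{equation}
exists. If $w_\infty\neq1$, there is a foot $\gamma_*$ such that
\begin{equation} \label{main}
w\to w_\infty=\sw(\gamma_*),\qquad \kappa_d\frac{\de\phi}{\de\ln a}\to\frac{d-2}{2}\,\gamma_*,\qquad \rho\,a^{(d-1)(1+w_\infty)}\to\text{const}>0 .
\end{equation}
If $w_\infty>1$, the face $F(\gamma_*)$ contains a negative term. The proof is in app. \ref{app:general}; see theorem \ref{thm:main}. In particular, an ekpyrotic solution cannot oscillate forever between different equations of state. On the solutions with $V<0$ considered in ref. \cite{STT} one has $w>1$, so either eq. (\ref{main}) holds or the e-fold average of $|w-1|$ tends to zero.

The largest limit is set by the growth rate of the negative part of the potential,
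\begin{equation} \label{Gammainf}
\Gamma_\infty=\limsup_{|\phi|\to\infty}\frac{\ln\max\{1,-V(\phi)/V_0\}}{\kappa_d|\phi|},
\end{equation}
which does not depend on the reference scale $V_0>0$. For any smooth potential with finite $\Gamma_\infty$, exponential or not, every contracting solution satisfies
\begin{equation} \label{upper}
\limsup\bar w\leq\max\{1,\sw(\Gamma_\infty)\}.
\end{equation}
This remains true on a complete curved field space, with $|\phi|$ the geodesic distance from a base point; see theorem \ref{thm:universal} and remark \ref{rem:curved}.

For non-degenerate potentials the bound is optimal. If $\Gamma_\infty>\Gamma_d$, then $w\to\sw(\Gamma_\infty)$ on a non-empty open set of initial data; see theorem \ref{thm:optimal}. Therefore
\begin{equation} \label{criterion}
\text{an ekpyrotic solution exists}\quad\Longleftrightarrow\quad\Gamma_\infty>\Gamma_d .
\end{equation}
Lemma \ref{lem:rate} computes $\Gamma_\infty$ from the faces. If there is a negative term and every coupling on the boundary of the convex hull is a vertex, as for generic couplings, the answer is
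\begin{equation} \label{cone}
\Gamma_\infty=\max_{i:\,\Lambda_i<0}\ \operatorname{dist}\bigl(\gamma_i,\ \operatorname{cone}\{\gamma_j-\gamma_i\}_{j=1}^m\bigr),
\end{equation}
where the cone consists of all combinations with non-negative coefficients.

\section{Consequences for ekpyrosis} \label{sec:pheno}

The results above concern the limit $a\to0$ of eq. (\ref{eom}). In a complete cosmological model, the potential (\ref{V}) holds only over a finite range. Our statements then describe arbitrarily long contraction within that range, and they do not exclude short transients with larger $w$.

\subsection{Effective models of ekpyrosis}

By eq. (\ref{cone}), a steep negative term is not enough for ekpyrosis. A positive term can block its direction of steepest descent and force the fields along a shallower valley. Eq. (\ref{criterion}) accounts for this effect exactly. When the criterion is met, no tuning of initial data to a set of measure zero is needed. Corollary \ref{cor:trap} also gives a finite-time condition which guarantees that an ekpyrotic phase never ends.

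The results include homogeneous shear. The anisotropies of a diagonal Bianchi I metric enter eq. (\ref{eom}) as additional free scalars, and adding such fields preserves non-degeneracy. Every foot lies in the span of the couplings, so it has no component along them. Hence, if the total equation of state has $\limsup\bar w>1$, eq. (\ref{main}) shows that the ratio of shear to $H$ tends to zero.

\subsection{String compactifications}

For any potential of the form (\ref{V}), degenerate or not, $\Gamma_\infty$ is at most the length of the longest coupling of a negative term. Positive terms can therefore never produce ekpyrosis out of shallow negative ones.

This settles an example left open in ref. \cite{STT}, a compactification with positive internal curvature and RR-flux. The only negative term has $|\gamma|^2=32/[(d-2)(10-d)]<\Gamma_d^2$ for $2<d<9$. By eq. (\ref{upper}), there are no ekpyrotic solutions.

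One might hope to lengthen the couplings by letting more moduli roll. Consider the classical type II theory on a torus or twisted torus with a diagonal metric, vanishing axions, arbitrary fluxes, and smeared D-branes and O-planes along the coordinate directions. The canonical fields are the $d$-dimensional dilaton $\tilde\delta$ and the fields $\tilde\sigma_k$ that fix the $10-d$ string-frame radii $R_k=\e^{\kappa_d\tilde\sigma_k}$. Fluxes and D-branes contribute positive terms. In terms of the structure constants, the curvature term is proportional to
\[
\frac14\sum_{i,j,k}(f^i{}_{jk})^2\frac{R_i^2}{R_j^2R_k^2}+\frac12\sum_{i,j,k}\frac{f^i{}_{jk}f^j{}_{ik}}{R_k^2},
\]
where only the second sum can be negative. The possible negative terms thus have couplings
\[
\gamma_{R}=\Bigl(-\frac{2}{\sqrt{d-2}};\,0,\dots,2,\dots,0\Bigr),\qquad
\gamma_{\mathrm Op}=\Bigl(-\frac{d+2}{2\sqrt{d-2}};\,\pm\frac12,\dots,\pm\frac12\Bigr),
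\]
with minus signs along the wrapped directions. These reduce to the couplings used in ref. \cite{STT} upon projecting on the overall volume. Their squared lengths are
\[
\frac{4}{d-2}+4=\frac{(d+2)^2}{4(d-2)}+\frac{10-d}{4}=\Gamma_d^2 .
\]
The additional moduli bring the couplings exactly to the critical length, a value familiar from ten-dimensional tension terms \cite{DKS}. Theorem \ref{thm:universal} then gives $\rho\,a^{2(d-1)}=O\bigl(\ln^2(a_0/a)\bigr)$. No model in this class has an ekpyrotic solution.

\subsection{Examples}

We take $d=4$, so that $\Gamma_4^2=6$ and $\sw(\gamma)=-1+|\gamma|^2/3$.

First, consider six negative terms whose couplings form a regular hexagon of radius $3$ about the origin. The optimal box of ref. \cite{STT} has squared half-diagonal $63/4$, which gives $1\leq w\leq17/4$. Here $\varrho^2=27/4>6$, and the non-zero interior feet are the vertices and the edge midpoints. Hence every contracting solution has $w\to2$ or $w\to5/4$. Both limits occur, and the first holds for almost all initial data.

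Next, consider a negative term with coupling $(4,0)$ and a positive term with coupling $(6,b)$. By itself, the negative term would give $w=13/3$. Eq. (\ref{cone}) gives $\Gamma_\infty^2=16b^2/(4+b^2)$, so ekpyrosis is possible exactly when $b^2>12/5$. For $b=2$, the only foot whose face contains the negative term is $(2,-2)$. Every ekpyrotic solution then has $w\to5/3$.

Two further examples show the role of our hypotheses. The case $w_\infty=1$ must be excluded from eq. (\ref{main}), as one sees from a potential with hard walls \cite{Foster}. Let $V=\Lambda\cosh(\kappa_4\gamma\phi)$, with $\Lambda>0$ and $\gamma>\Gamma_4$. Since $w<1$, the only foot available is $\gamma_*=0$, which by eq. (\ref{crit}) requires $\phi\to0$ and $\rho\to\Lambda$. As $\rho\geq\Lambda$ never decreases, this is exact de Sitter contraction. All other solutions have $\bar w\to1$. Yet $w$ does not converge on them, because $w\to1$ would make $V/H^2$ diverge.

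Finally, let $V=-K\e^{-\kappa_4\gamma\phi^1}+\Lambda\,\e^{-\kappa_4\mu\phi^1}(\cosh\kappa_4\phi^2-1)$, with $K,\Lambda>0$ and $\mu>\gamma>\Gamma_4$. This potential is degenerate. It has an ekpyrotic scaling solution at $\phi^2=0$ whose vector $(\gamma,0)$ is not a foot. Thus non-degeneracy cannot simply be dropped from eq. (\ref{main}).

\section{Conclusions} \label{sec:concl}

We have shown that, for a non-degenerate multi-exponential potential with arbitrary signs, every flat contracting universe has a definite asymptotic mean equation of state. Unless this is the one of kination, the solution approaches a scaling regime determined by a face of the convex hull of the couplings. A single computable number, $\Gamma_\infty$, decides whether ekpyrosis occurs and gives the largest possible limit. For negative-definite potentials, we have listed all the limits that occur.

Some questions remain open. For mixed signs, we have not determined which feet below the maximal one are realized. Nor have we shown that $w$ converges pointwise when $V<0$ and $w_\infty=1$. For degenerate potentials and curved field spaces, we have proved only the bound in eq. (\ref{upper}).

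\appendix

\section{Asymptotics of collapsing universes} \label{app:general}

Since $\dot H\leq0$, a contracting solution has $H<0$ at all later times. Fix a unit $H_{\rm u}>0$ and any $\tau_0>0$, and define
\[
\tau=\tau_0+(d-1)\ln\frac{a_0}{a},\qquad q=-\frac{\kappa_d\Gamma_d}{2}\,\phi,\qquad h=\ln\frac{|H|}{H_{\rm u}},\qquad W(q)=-\frac{2\kappa_d^2\,V}{(d-1)(d-2)H_{\rm u}^2}.
\]
A prime denotes $\de/\de\tau$, and $h_0,q_0,\dots$ denote values at $\tau_0$. Eq. (\ref{eom}) becomes
\begin{equation} \label{sys}
q'=x,\qquad h'=|x|^2,\qquad x'=\tfrac12\e^{-2h}\nabla W-Ux,\qquad U:=W\e^{-2h}=|x|^2-1 .
\end{equation}
The equation of state and its average are
\begin{equation} \label{dictionary}
w=2|x|^2-1,\qquad \bar w=2\,\frac{h-h_0}{\tau-\tau_0}-1 .
\end{equation}
For the potential (\ref{V}) one has $W=\sum_ik_i\e^{2c_i\cdot q}$, where $c_i=\gamma_i/\Gamma_d$ and $k_i$ has the sign of $-\Lambda_i$. With $u_i=k_i\e^{2(c_i\cdot q-h)}$, one recovers the autonomous system of ref. \cite{STT},
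\begin{equation} \label{auto}
x'=\sum_iu_i(c_i-x),\qquad u_i'=2\bigl(c_i\cdot x-|x|^2\bigr)u_i,\qquad \sum_iu_i=U .
\end{equation}
Let $\sigma(\theta)=\max_ic_i\cdot\theta$ and $c_{\max}=\max_i|c_i|$. In the appendices, feet refer to the vectors $c_i$. A foot $v$ corresponds to $\gamma_*=\Gamma_dv$, and $\sw(\gamma_*)=2|v|^2-1$.

\subsection{Identities and the universal bound}

Define
\[
E=\e^{h-\tau},\qquad N=h-\frac{|q|^2}{\tau},\qquad D=x\cdot q-h .
\]

\begin{lemma} \label{lem:id}
For any potential, $N'=|x-q/\tau|^2\geq0$, and
\begin{equation} \label{kin}
h-\tau|x|^2\leq-2D-N .
\end{equation}
For a multi-exponential potential and any constant vector $v$,
\begin{align}
\bigl[E(x-v)\bigr]'&=E\sum_iu_i(c_i-v), \label{mom}\\
(ED)'&=ES,\qquad S:=\frac12\sum_iu_i\ln\frac{u_i}{k_i}. \label{vir}
\end{align}
\end{lemma}

\begin{proof}
The formula for $N'$ follows from $h'=|x|^2$. Expanding the square gives $\tau N'=\tau|x|^2-h-2D-N$, which implies eq. (\ref{kin}). Eq. (\ref{mom}) follows from $E'=UE$ and eq. (\ref{auto}). Finally,
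\[
D'=x'\cdot q=\sum_iu_i(c_i\cdot q-h)-UD=S-UD,
\]
which is eq. (\ref{vir}).
\end{proof}

Eq. (\ref{vir}) is the virial identity. Although $q$ and $h$ are in general unbounded, $S$ is bounded whenever the $u_i$ are, whatever their signs.

\begin{theorem} \label{thm:universal}
Let $W$ be any smooth function with $W(q)\leq C\e^{2l|q|}$, where $C>0$ and $l\geq1$. Then every solution exists for all $\tau\geq\tau_0$. If $l>1$, then $h\leq l^2\tau+O(1)$. If $l=1$, then $h\leq\tau+\ln\tau+O(1)$. In particular, eq. (\ref{upper}) holds.
\end{theorem}

\begin{proof}
Since $N\geq N_0$, one has $2l|q|\leq l^2\tau+|q|^2/\tau\leq l^2\tau+h-N_0$. Insert this in $h'=1+W\e^{-2h}$ and put $g=h-l^2\tau$. Then
\[
(\e^g)'\leq-(l^2-1)\,\e^g+C\e^{-N_0}.
\]
Hence $\e^g$ is bounded if $l>1$, and it is $O(\tau)$ if $l=1$.

On a bounded $\tau$-interval, $h\geq h_0$ is therefore bounded. So are $q$, by $|q|^2\leq\tau(h-N_0)$, and $x$, by the constraint. The solution is thus global. Eq. (\ref{upper}) follows from eq. (\ref{dictionary}), because every $l>\max\{1,\Gamma_\infty/\Gamma_d\}$ is admissible.
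\end{proof}

\begin{remark} \label{rem:curved}
On a complete Riemannian field space one still has $h'=|x|^2=1+W\e^{-2h}$. The geodesic distance $r$ from a base point is locally Lipschitz in $\tau$, with $|r'|\leq|x|$. Hence $h-r^2/\tau$ is non-decreasing, and the same proof applies with $r$ in place of $|q|$.
\end{remark}

\subsection{Non-degeneracy and boundedness}

From now on the potential is multi-exponential. Let
\[
A(q)=\sum_i|k_i|\e^{2c_i\cdot q},\qquad M=A\e^{-2h}=\sum_i|u_i| .
\]

\begin{remark} \label{rem:generic}
A common zero of $W_F$ and $\nabla W_F$ gives an affine dependence among the $c_i$, $i\in F$, whose coefficients have the signs of the $k_i$. This is impossible if the signs agree or the couplings are affinely independent. In general, fix $j\in F$. A common zero exists only if $-k_j$ is a critical value of $\sum_{i\in F\setminus\{j\}}k_i\e^{2(c_i-c_j)\cdot q}$. There are finitely many faces, so by the theorems of Sard and Fubini the degenerate coefficients form a null set.
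\end{remark}

\begin{lemma} \label{lem:face}
Let $A(q_j)\to\infty$. Along a subsequence, one can write $q_j=\theta_j+r_j$, where $r_j\to r$, $\sigma(\theta_j)\to\infty$, and $F(\theta_j)=F$ is fixed. Moreover, $\e^{2c_i\cdot q_j-2\sigma(\theta_j)}$ tends to $\e^{2c_i\cdot r}$ for $i\in F$, and to zero for $i\notin F$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which every $c_i\cdot q_j-\sigma(q_j)$ converges in $[-\infty,0]$. Let $F$ be the non-empty set of indices with a finite limit. Let $r_j$ be the orthogonal projection of $q_j$ on the span of the differences $c_i-c_{i'}$, with $i,i'\in F$. Its products with these differences converge, so $r_j$ converges.

For $\theta_j=q_j-r_j$, the product $c_i\cdot\theta_j$ is the same for all $i\in F$. It equals $\sigma(q_j)+O(1)$, which tends to infinity. For $i\notin F$, the product is smaller by an amount that diverges. All the claims follow for large $j$.
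\end{proof}

\begin{lemma} \label{lem:bounded}
If the potential is non-degenerate, then $M$ and $x$ are bounded on $[\tau_0,\infty)$. The bound depends only on the potential, an upper bound for $M_0$, and a lower bound for $h_0$.
\end{lemma}

\begin{proof}
There are $\nu,R>0$ such that $W^2+|\nabla W|^2/4\geq\nu A^2$ wherever $A\geq R$. Otherwise, lemma \ref{lem:face} would give a face $F(\theta)$ with $\sigma(\theta)>0$ and a point $r$ with $W_F(r)=0$ and $\nabla W_F(r)=0$. Put $f=\sum_iu_ic_i$. Since $h\geq h_0$, we have $U^2+|f|^2\geq\nu M^2$ whenever $M\geq R\e^{-2h_0}$.

The vector field $\xi(q)=\nabla W/(2A)=f/M$ has $|\xi|\leq c_{\max}$ and bounded derivatives. Put $Y=\sqrt M$ and $B=x\cdot\xi/Y$. With $\hat c=\sum_i|u_i|c_i/M$, eq. (\ref{auto}) gives
\[
\frac{Y'}{Y}=\hat c\cdot x-|x|^2,\qquad
YB'=f\cdot\xi+x\cdot\xi-(\hat c\cdot x)(x\cdot\xi)+x\cdot(\nabla\xi)\,x .
\]
For $M\geq R\e^{-2h_0}$, using $|U|\leq M$, we find
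\[
f\cdot\xi=\frac{|f|^2}{M}\geq\nu M-|U|\geq\nu M-1-|x|^2 .
\]
Hence, for a constant $C_1$ that depends only on the potential,
\[
(\ln Y-B)'\leq c_{\max}|x|-|x|^2-\nu Y+\frac{C_1(1+|x|^2)}{Y}.
\]
If $Y\geq2C_1$, the right-hand side is at most $(c_{\max}^2+1)/2-\nu Y$. So there is $Y_1\geq1$, depending only on the potential and a lower bound for $h_0$, such that $\ln Y-B$ decreases whenever $Y\geq Y_1$.

In that region $|x|^2\leq1+Y^2\leq2Y^2$, so $|B|\leq\sqrt2\,c_{\max}$. On an interval where $Y\geq Y_1$, the function $\ln Y$ can thus increase by at most $2\sqrt2\,c_{\max}$. Therefore $Y\leq\e^{2\sqrt2\,c_{\max}}\max\{Y_0,Y_1\}$ at all times, and $|x|^2\leq1+M$.
\end{proof}

\subsection{Convergence}

In the rest of this appendix the potential is non-degenerate. By lemma \ref{lem:bounded}, $|S|\leq\bar S$ for a constant $\bar S$, and $D=O(\tau)$. For $\lambda\neq1$, define
\[
g_\lambda=h-\lambda\tau,\qquad K_\lambda=|N_0|+2|D_0|+\frac{2\bar S}{|\lambda-1|}.
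\]

\begin{lemma} \label{lem:D}
(a) If $\lambda>1$ and $g_\lambda\leq g_\lambda(s)$ on $[\tau_0,s]$, then
\[
|D(s)|\leq|D_0|+\frac{\bar S}{\lambda-1}.
\]
(b) If $\lambda<1$ and $g_\lambda\leq g_\lambda(s)$ on $[s,b]$, then
\[
|D(s)|\leq\e^{-(1-\lambda)(b-s)}|D(b)|+\frac{\bar S}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
In both cases, $E(\tau)/E(s)\leq\e^{(\lambda-1)(\tau-s)}$ on the given interval. Integrate eq. (\ref{vir}) over that interval and divide by $E(s)$.
\end{proof}

\begin{corollary} \label{cor:trap}
Let $\lambda>1$. If $g_\lambda\leq g_\lambda(s)$ on $[\tau_0,s]$ and $g_\lambda(s)>K_\lambda$, then $|x|^2>\lambda$ on $[s,\infty)$.
\end{corollary}

\begin{proof}
By eq. (\ref{kin}) and lemma \ref{lem:D}(a),
\[
h(s)-s|x(s)|^2\leq K_\lambda<h(s)-\lambda s .
\]
Thus $g_\lambda'(s)=|x(s)|^2-\lambda>0$. A first zero of $g_\lambda'$ after $s$ would satisfy the same hypotheses as $s$, and so it cannot exist.
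\end{proof}

\begin{lemma} \label{lem:mean}
The limit $\lambda_*=\lim_{\tau\to\infty}h/\tau$ exists. If $\lambda_*\neq1$, then $h-\lambda_*\tau$ is bounded from above.
\end{lemma}

\begin{proof}
Put $\lambda_*=\liminf h/\tau$, which is finite and non-negative. We claim that
\begin{equation} \label{gbound}
g_\lambda\leq\max\{h_0,K_\lambda\}\quad\text{on }[\tau_0,\infty),\qquad\text{for all }\lambda>\lambda_*,\ \lambda\neq1 .
\end{equation}
Let $\lambda>1$. If the claim failed at some time, corollary \ref{cor:trap} would apply at a maximum point of $g_\lambda$ up to that time. Then $h'>\lambda$ from there on, contradicting $\lambda>\lambda_*$.

Let $\lambda<1$. There are $\delta>0$ and $b_j\to\infty$ with $g_\lambda(b_j)\leq-\delta b_j$. Let $s_j$ maximize $g_\lambda$ on $[\tau_0,b_j]$. Since $g_\lambda'\geq-\lambda$, we have
\[
\lambda(b_j-s_j)\geq g_\lambda(s_j)-g_\lambda(b_j)\geq g_\lambda(\tau_0)+\delta b_j .
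\]
If $s_j=\tau_0$, the maximum is at most $h_0$. Otherwise $s_j$ is an interior point for large $j$, so $|x(s_j)|^2=\lambda$. Eq. (\ref{kin}) and lemma \ref{lem:D}(b) then give
\[
g_\lambda(s_j)\leq K_\lambda+2\e^{-(1-\lambda)(b_j-s_j)}|D(b_j)|=K_\lambda+o(1).
\]
Letting $j\to\infty$ proves eq. (\ref{gbound}).

Eq. (\ref{gbound}) implies $\limsup h/\tau\leq\lambda_*$. If $\lambda_*\neq1$, then $K_\lambda$ stays bounded as $\lambda\downarrow\lambda_*$, which gives the second statement.
\end{proof}

\begin{lemma} \label{lem:N}
If $\lambda_*\neq1$, then $N=o(\tau)$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<|\lambda_*-1|$. We show that, for all large $T$, there is $s\in[T,2T]$ at which $|x(s)|^2\leq\lambda_*+\varepsilon$ and $|D(s)|$ is bounded independently of $T$. Eq. (\ref{kin}) then gives
\[
N_0\leq N(T)\leq N(s)\leq s|x(s)|^2-h(s)-2D(s)\leq2\varepsilon T+o(T),
\]
which proves the lemma.

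If $\lambda_*>1$, take $1<\lambda<\lambda_*$. Then $g_\lambda\to\infty$. By corollary \ref{cor:trap}, all sufficiently late times satisfy the hypothesis of lemma \ref{lem:D}(a), so $D$ is bounded. The mean value theorem gives $s\in[T,2T]$ with $h'(s)=\lambda_*+o(1)$.

If $\lambda_*<1$, take $\lambda=\lambda_*+\varepsilon<1$, so that $g_\lambda=-\varepsilon\tau+o(\tau)$. For large $T$, the maximum of $g_\lambda$ on $[T,\infty)$ is attained at some $s\in[T,2T]$. There $g_\lambda'(s)\leq0$. Lemma \ref{lem:D}(b), with $b\to\infty$, gives $|D(s)|\leq\bar S/(1-\lambda)$.
\end{proof}

\begin{lemma} \label{lem:direction}
If $\lambda_*\neq1$, then $q/\tau$ converges to a foot $v$ with $|v|^2=\lambda_*$.
\end{lemma}

\begin{proof}
Put $p=q/\tau$. By lemmas \ref{lem:id} and \ref{lem:N},
\[
|p|^2=\frac{h-N}{\tau}\to\lambda_*,\qquad \int_T^{2T}|x-p|^2\,\de\tau=o(T).
\]
Let $p(T_j)\to v$, with $T_j\to\infty$. Since $p'=(x-p)/\tau$, the Cauchy--Schwarz inequality shows that $p\to v$ uniformly on the intervals $I_j=[T_j,2T_j]$. Hence the average of $|x-v|^2$ over $I_j$ tends to zero.

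Along a subsequence, the averages of $u_i$ over $I_j$ have limits $\bar u_i$. The average of $x'$ tends to zero because $x$ is bounded. Averaging eq. (\ref{auto}) therefore gives
\[
\sum_i\bar u_i(c_i-v)=0,\qquad\sum_i\bar u_i=\lambda_*-1\neq0 .
\]
On $I_j$ one has $u_i=k_i\exp\bigl[2\tau(c_i\cdot v-|v|^2+o(1))\bigr]$. Boundedness forces $c_i\cdot v\leq|v|^2$ for all $i$, and $\bar u_i=0$ whenever the inequality is strict. So $\bar u$ is supported on $F(v)$, and $v$ is a foot with weights $\bar u_i/(\lambda_*-1)$.

The limit set of the bounded continuous curve $p$ is connected. As it lies in the finite set of feet, it is a single point.
\end{proof}

\begin{theorem} \label{thm:main}
Let the potential be non-degenerate. On every solution, $x$ is bounded and $h/\tau$ has a limit $\lambda_*$. If $\lambda_*\neq1$, there is a foot $v$ with $|v|^2=\lambda_*$ such that
\[
x\to v,\qquad\int_{\tau_0}^\infty|x-v|^2\,\de\tau<\infty,
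\]
and $h-\lambda_*\tau$ has a finite limit. Every limit point $u^*$ of $u$ is supported on $F(v)$ and satisfies
\begin{equation} \label{crit}
\sum_iu_i^*(c_i-v)=0,\qquad\sum_iu_i^*=\lambda_*-1,\qquad k_iu_i^*\geq0 .
\end{equation}
Thus $(v,u^*)$ is a critical point of eq. (\ref{auto}), and eq. (\ref{main}) holds.
\end{theorem}

\begin{proof}
The first statement is contained in lemmas \ref{lem:bounded} and \ref{lem:mean}. Let $\lambda_*\neq1$, take $v$ from lemma \ref{lem:direction}, and put $F=F(v)$. For $i\notin F$ one has $c_i\cdot v<|v|^2$. Hence these $u_i$ are $O(\e^{-\delta\tau})$, for some $0<\delta<|\lambda_*-1|$.

Put $J=v\cdot(x-v)$. Since $v\cdot(c_i-v)=0$ for $i\in F$, eq. (\ref{mom}) gives
\[
(EJ)'=O(E\e^{-\delta\tau}),\qquad\text{where}\qquad E=\e^{(\lambda_*-1)\tau+o(\tau)} .
\]
If $\lambda_*>1$, integrate from $\tau_0$. If $\lambda_*<1$, integrate from infinity, where $EJ$ vanishes. In both cases $|J|\leq\e^{-\delta\tau+o(\tau)}$, so $J$ is integrable. Now
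\[
(h-\lambda_*\tau)'=|x-v|^2+2J,
\]
and $h-\lambda_*\tau$ is bounded from above by lemma \ref{lem:mean}. Hence $|x-v|^2$ is integrable and $h-\lambda_*\tau$ converges.

By eq. (\ref{auto}), $x'$ and $x''$ are bounded. A uniformly continuous function whose integral converges at infinity tends to zero (Barbalat's lemma). Applied to $|x-v|^2$, this gives $x\to v$. Applied to $x'$, it then gives $x'\to0$, and eq. (\ref{crit}) follows.
\end{proof}

\subsection{Optimality}

Let $\ell=\Gamma_\infty/\Gamma_d=\limsup_{|q|\to\infty}\ln\max\{1,W\}/(2|q|)$. Let $\Theta$ be the set of unit vectors $\theta$ for which $W_{F(\theta)}$ is positive somewhere.

\begin{lemma} \label{lem:rate}
For a non-degenerate potential, $\ell=\sup\bigl(\{0\}\cup\sigma(\Theta)\bigr)$.
\end{lemma}

\begin{proof}
If $\theta\in\Theta$ and $W_{F(\theta)}(r)>0$, then
\begin{equation} \label{ray}
W(r+R\theta)=\e^{2R\sigma(\theta)}\bigl[W_{F(\theta)}(r)+o(1)\bigr]\qquad\text{as }R\to\infty .
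\end{equation}
So $\ell\geq\sigma(\theta)$.

Conversely, let $\ell>0$ and take $|q_j|\to\infty$ with $\ln W(q_j)/(2|q_j|)\to\ell$. Lemma \ref{lem:face} gives $W_F(r)\geq0$. By non-degeneracy, $W_F$ is positive at $r$ or nearby, so $\theta_j/|\theta_j|\in\Theta$. The opposite inequality now follows from $\ln W(q_j)\leq2\sigma(\theta_j)+O(1)$ and $|q_j|=|\theta_j|+O(1)$.
\end{proof}

\begin{remark}
Suppose that all couplings on the boundary of the convex hull are vertices. Each of them dominates in some direction, so $\theta\in\Theta$ exactly when $F(\theta)$ contains an index with $k_i>0$. The condition $i\in F(\theta)$ says that $\theta$ lies in the polar of $\mathcal C_i=\operatorname{cone}\{c_j-c_i\}_j$. The maximum of $c_i\cdot\theta$ over that polar cone, with $|\theta|\leq1$, is $\operatorname{dist}(c_i,\mathcal C_i)$. This proves eq. (\ref{cone}).
\end{remark}

\begin{theorem} \label{thm:optimal}
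If the potential is non-degenerate and $\ell>1$, then $|x|^2\to\ell^2$ on a non-empty open set of initial data.
\end{theorem}

\begin{proof}
There are finitely many feet, so we can choose $1<\lambda<\ell^2$ such that no foot has squared length in $[\lambda,\ell^2)$. By lemma \ref{lem:rate}, there is $\theta\in\Theta$ with $\sigma(\theta)>\sqrt\lambda$. Put $z=\sigma(\theta)\,\theta$ and choose $r$ with $W_{F(\theta)}(r)>0$. Consider the initial data
\[
q_0=r+\tau_0z,\qquad x_0=z,\qquad \e^{2h_0}=\frac{W(q_0)}{|z|^2-1},
\]
which satisfy the constraint.

As $\tau_0\to\infty$, eq. (\ref{ray}) gives $h_0=|z|^2\tau_0+O(1)$. Hence $M_0$, $D_0$ and $N_0$ stay bounded. By lemma \ref{lem:bounded}, $\bar S$ and $K_\lambda$ stay bounded too, whereas
\[
g_\lambda(\tau_0)=(|z|^2-\lambda)\tau_0+O(1)\to\infty .
\]
For a fixed large $\tau_0$, we thus have $g_\lambda(\tau_0)>K_\lambda$. Since $\bar S$ can be chosen locally uniformly, this also holds for all nearby data.

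Corollary \ref{cor:trap}, with $s=\tau_0$, gives $\lambda_*\geq\lambda$ for these data. Theorem \ref{thm:universal} gives $\lambda_*\leq\ell^2$. By theorem \ref{thm:main} and the choice of $\lambda$, we conclude that $|x|^2\to\lambda_*=\ell^2$.
\end{proof}

\section{Final states of negative-definite potentials} \label{app:definite}

Let all $k_i>0$. The potential is then non-degenerate, $U=M>0$, and $\lambda_*\geq1$. The constraint determines $h$ from $(q,x)$, so the phase space is $\{(q,x):|x|>1\}$. The equations reduce to
\begin{equation} \label{reduced}
q'=x,\qquad x'=(|x|^2-1)\bigl(\bar c(q)-x\bigr),\qquad \bar c=\sum_i\alpha_ic_i,\qquad\alpha_i=\frac{k_i\e^{2c_i\cdot q}}{W(q)} .
\end{equation}

\begin{lemma} \label{lem:lyap}
On every solution $|x|^2\to\lambda_*$, including when $\lambda_*=1$.
\end{lemma}

\begin{proof}
The function $L=x\cdot\bar c-|x|^2/2$ is bounded. Since $\alpha_i'=2\alpha_i(c_i-\bar c)\cdot x$, it satisfies
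\[
L'=U|\bar c-x|^2+2\sum_i\alpha_i\bigl[(c_i-\bar c)\cdot x\bigr]^2\geq0 .
\]
So $L$ has a limit $L_\infty$, and $U|\bar c-x|^2\to0$ by Barbalat's lemma. Hence
\[
U(2L-1-U)=2U\,x\cdot(\bar c-x)\to0 .
\]
The limit set of $U$ is connected and contained in $\{0,2L_\infty-1\}$, so $U$ converges. Its limit must equal its mean, $\lambda_*-1$.
\end{proof}

We use the following form of the invariant manifold theorem, obtained by applying theorem III.7 of ref. \cite{Shub} to the time-one map. Consider an equilibrium of a $C^2$ vector field. It has a local stable manifold, whose points converge to it, tangent to the generalized eigenspaces with negative real part. It also has a neighborhood such that every forward orbit contained in that neighborhood lies in a $C^1$ center-stable manifold. The codimension of the latter is the number of eigenvalues with positive real part. The way we deduce an almost-everywhere statement from it is standard; see e.g. ref. \cite{Lee}.

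\begin{theorem} \label{thm:spectrum}
A vector $v$ with $|v|>1$ is the limit of $x$ on some solution if and only if it is an interior foot. If $F(v)$ has more than one element, the initial data with $x\to v$ form a null set.
\end{theorem}

\begin{proof}
Write $F=F(v)$, $b_i=c_i-v$ and $\psi=q-v\tau$. Let $\mathcal T$ and $\mathcal C$ be the linear span and the cone of the $b_i$ with $i\in F$.

\emph{Necessity.} Let $x\to v$. By theorem \ref{thm:main} and its proof, $v$ is a foot and $v\cdot q-h$ is bounded. For $i\in F$,
\begin{equation} \label{uF}
u_i=k_i\,\e^{2b_i\cdot\psi}\,\e^{2(v\cdot q-h)},
\end{equation}
so $b_i\cdot\psi$ is bounded from above. Integrate eq. (\ref{mom}), using $u_i>0$ and the decay of the terms outside $F$. This gives
\begin{equation} \label{incone}
x-v\in\mathcal C+O(\e^{-\delta\tau/2}),\qquad\text{and hence}\qquad\psi\in\mathcal C+O(1).
\end{equation}
If $\psi$ were unbounded, $\psi/|\psi|$ would accumulate at a unit vector $\eta\in\mathcal C$ with $b_i\cdot\eta\leq0$ for all $i\in F$. Writing $\eta$ as a non-negative combination of these $b_i$ would give $|\eta|^2\leq0$, which is absurd. Thus $\psi$ is bounded. By eq. (\ref{uF}), $u_i^*>0$ for all $i\in F$, and eq. (\ref{crit}) shows that $v$ is an interior foot.

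\emph{Existence.} Let $v$ be an interior foot. A combination of the $b_i$, $i\in F$, with strictly positive weights vanishes. So every non-zero $\psi\in\mathcal T$ has $b_i\cdot\psi>0$ for some $i\in F$. The function
\[
G(\psi)=\sum_{i\in F}k_i\e^{2b_i\cdot\psi}
\]
is therefore coercive on $\mathcal T$. It is also strictly convex there, so it has a unique critical point $\psi_*\in\mathcal T$.

Put $\zeta=\e^{-\varepsilon\tau}$ and $\beta_i=2(|v|^2-c_i\cdot v)/\varepsilon$. Then $\beta_i=0$ on $F$, and we choose $\varepsilon>0$ so small that $\beta_i>2$ outside $F$. Eq. (\ref{reduced}) becomes
\begin{equation} \label{extended}
\psi'=x-v,\qquad x'=(|x|^2-1)\Biggl[\frac{\sum_ik_ic_i\,\e^{2b_i\cdot\psi}|\zeta|^{\beta_i}}{\sum_ik_i\,\e^{2b_i\cdot\psi}|\zeta|^{\beta_i}}-x\Biggr],\qquad\zeta'=-\varepsilon\zeta ,
\end{equation}
with the convention $|\zeta|^0=1$. This vector field is $C^2$. It vanishes on the set $\mathcal E$ of points $(\psi,v,0)$ with $\psi\in\psi_*+\mathcal T^\perp$. At such a point, the $\zeta$-direction is an eigenvector with eigenvalue $-\varepsilon$. The stable manifold therefore contains points with $\zeta>0$ and $|x|>1$. They give solutions of eq. (\ref{reduced}) with $x\to v$.

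\emph{Measure.} On a solution with $x\to v$, the component of $\psi$ in $\mathcal T^\perp$ converges by eq. (\ref{incone}). The component in $\mathcal T$ is bounded, and its limit points are critical points of $G$ by eqs. (\ref{crit}, \ref{uF}). So it tends to $\psi_*$. The corresponding orbit of eq. (\ref{extended}) thus converges to a point of $\mathcal E$.

At any point of $\mathcal E$, the linearization in $(\psi,x)$ is
\[
\delta\psi'=\delta x,\qquad\delta x'=(|v|^2-1)(Q\,\delta\psi-\delta x),\qquad Q=\frac{2}{G(\psi_*)}\sum_{i\in F}k_i\e^{2b_i\cdot\psi_*}\,b_ib_i^{\mathsf T}.
\]
If $F$ has more than one element, $Q$ has an eigenvalue $\mu>0$. The equation $\omega^2+(|v|^2-1)(\omega-\mu)=0$ for the growth rate $\omega$ then has a positive root. Hence all the center-stable manifolds are null sets.

Cover $\mathcal E$ by countably many of the neighborhoods given by the invariant manifold theorem. An orbit converging to a point of $\mathcal E$ eventually stays in one of them. All such orbits therefore lie in a countable union of preimages of center-stable manifolds under integer-time flow maps, which is a null set.

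Finally, let $\mathcal B$ be the set of data $(q,x)$ with $x\to v$. It does not depend on the choice of $\tau_0$. The change of variables $(q,x,\tau)\mapsto(\psi,x,\zeta)$ maps $\mathcal B\times(0,\infty)$ into the null set above. Hence $\mathcal B$ is null.
\end{proof}

\begin{theorem} \label{thm:kination}
Let $\sigma_{\min}=\min_{|\theta|=1}\sigma(\theta)=\varrho/\Gamma_d$. If $\sigma_{\min}>1$, then $\lambda_*\geq\sigma_{\min}^2$ on every solution. If $\sigma_{\min}<1$, then $\lambda_*=1$ on a non-empty open set of initial data.
\end{theorem}

\begin{proof}
Let $\sigma_{\min}>1$ and suppose that $\lambda_*=1$. By lemma \ref{lem:lyap}, all $u_i\to0$, and so $S\to0$. Since $E$ increases, eq. (\ref{vir}) gives $D=o(\tau)$. Then $(|q|^2/2)'=h+D=\tau+o(\tau)$, so $|q|/\tau\to1$. It follows that
\[
\max_i\,(c_i\cdot q-h)\geq\sigma_{\min}|q|-h\to\infty,
\]
which contradicts the boundedness of the $u_i$. Thus $\lambda_*>1$. The limiting foot has $|v|=\sigma(v/|v|)\geq\sigma_{\min}$.

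Now let $\sigma(\theta)<1$ for a unit vector $\theta$. Choose $\varepsilon,\delta>0$ such that $c_i\cdot x-|x|^2\leq-\delta$ for all $i$ on the ball $|x-\theta|\leq\varepsilon$. While $x$ lies in this ball, $U'\leq-2\delta U$ and $|x'|\leq(c_{\max}+1+\varepsilon)U$. So $x$ moves by at most $(c_{\max}+1+\varepsilon)U_0/(2\delta)$. If $|x_0-\theta|<\varepsilon/2$ and $U_0=|x_0|^2-1$ is small enough, $x$ never leaves the ball, and $U\to0$.
\end{proof}

\end{document}
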